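\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assum}[theo]{Assumptions}
\theoremstyle{definition}
\newtheorem{rems}[theo]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title[Oscillating modes of a capillary liquid]{A capillary liquid with infinitely many oscillating modes at every viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the small motions of a viscous liquid with surface tension in a vessel and ask whether only finitely many normal modes oscillate. We show that for every axisymmetric vessel with a narrow flat lip the answer is negative, for all values of viscosity, surface tension and gravity. Each large angular wave number carries a non-real eigenvalue, whose leading asymptotics we determine.
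\end{abstract}

\maketitle

\section{Introduction}

The spectral theory of a viscous liquid in an open vessel goes back to the 1960s. If surface tension is neglected, then by the work of S.G. Krein and Laptev (\cite{Kr64}, \cite{KL68}) only finitely many eigenvalues are non-real, and none is if the viscosity is large. Thus only finitely many normal modes oscillate.

Surface tension turns the condition on the free surface into a dynamical boundary condition of higher order. Let a liquid of density $1$ fill a domain $\Omega\subset\R^3$ with horizontal free surface $\Gamma$ and rigid wall $\partial\Omega\setminus\Gamma$. A mode with time factor $e^{-\lambda t}$, velocity $u$, pressure $\mathsf p$ and surface elevation $\zeta$ solves
\begin{equation}\tag{CP}
\left\{
\begin{array}{rcll}
-\nu\Delta u+\nabla\mathsf p&=&\lambda u,\qquad \dv u=0,&\text{in }\Omega,\\
u&=&0,&\text{on }\partial\Omega\setminus\Gamma,\\
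\partial_3u_j+\partial_ju_3&=&0,\qquad j=1,2,&\text{on }\Gamma,\\
2\nu\partial_3u_3-\mathsf p&=&\sigma\Delta\zeta-g\zeta,\qquad u_3=-\lambda\zeta,&\text{on }\Gamma,\\
\zeta&=&0,&\text{on }\partial\Gamma.
\end{array}
\right.
\end{equation}
Here $\nu>0$ is the viscosity, $\sigma>0$ the surface tension, and $g\ge0$ the gravity.

In the cases that can be solved by separation of variables, such as plane waves and the spherical drop, all sufficiently short waves decay without oscillating (see \cite[\S~349]{La32} and \cite{Ch59}). This suggests that Krein's theorem survives in the presence of surface tension, i.e., that \emph{a capillary viscous liquid in an arbitrary vessel has only finitely many non-real eigenvalues}. The general theory of capillary viscous liquids has been developed by Kopachevsky and others, and we refer to \cite[Chapt.~9]{KK03} and \cite{Ko08}. We also mention Orazov (\cite{Or83}), the work of Trubachev on the localization of the spectrum (\cite{Tr90}), and Suslina's spectral asymptotics for the associated variational problems (\cite{Su21}). To our knowledge, the finiteness question has not been decided in the literature.

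\bigskip
Our aim is to answer it in the negative, by vessels for which finiteness fails at \emph{all} values of the physical parameters. Let $a=0.295597\ldots$ be the real root of
\begin{equation}\label{ray}
P(q):=q^3+q^2+3q-1,\qquad\text{and set}\quad \mu_*:=1-a^2=0.91262\ldots
\end{equation}
We consider a full axisymmetric vessel whose flat lid has a circular opening $\Gamma$ of radius $1$, and whose largest radius is less than $\mu_*^{-1/2}=1.046\ldots$ Our main result, Theorem~\ref{main}, states that for all $\nu,\sigma>0$ and $g\geq 0$, and for every sufficiently large integer $m$, problem (CP) has a \emph{non-real} eigenvalue
$$\lambda_m=\nu m^2\big(\mu_*+O(m^{-1/9})\big)$$
with angular wave number $m$.

\bigskip
The modes in question are viscous analogues of Rayleigh surface waves, running along the edge $\partial\Gamma$. In Section~4 we show that near $\nu\mu_*m^2$ there is a mode whose potential energy does not exceed its kinetic energy. If its eigenvalue were real, then a Rellich identity would force the tangential velocity to account for at least one half of the strength of the singularity at the edge. This strength is measured by the energy release rate of fracture mechanics, cf.~\cite{Ri68}. For a straight edge, however, the tangential share is less than $0.46$, as we show in Section~5 by the Wiener--Hopf method. The passage from the circular to the straight edge is carried out in Section~6, and the conclusions are drawn in Section~7.

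Three general lemmas are collected in Section~2. In Section~3 we prepare the reduction to the boundary by means of a Dirichlet operator. This is a standard device for perturbed and dynamical boundary conditions, cf.~\cite{Gr87} and \cite[\S~3]{Mu06}.

\section{General results on compact operators and non-local equations}

We first recall the invariant subspace theorem of M.G. Krein, see \cite{MK64} and also \cite[\S~5]{EL12}.

\begin{lemma}\label{krein}
Let $H,Y$ be Hilbert spaces, $A_0$ and $C$ bounded self-adjoint operators on $H$ and $Y$, respectively, and $M:Y\to H$ a compact operator. Then the operator matrix
$$\begin{pmatrix}A_0&-M\\ M^*&C\end{pmatrix}$$
leaves the graph of some linear contraction from $H$ to $Y$ invariant.
\end{lemma}

Throughout the paper $m$ is a large integer, and the constants in $\lesssim$ and $O(\cdot)$ do not depend on $m$. Singular values are denoted by $s_j$.

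\begin{lemma}\label{trace}
Let $A=A_m\ge0$ and $B=B_m$ be compact operators on a Hilbert space $H_m$. Assume that $\|A\|$ tends to a positive limit and that
$$\|B-A\|\lesssim m^{-1/4},\qquad s_j(B)\lesssim s_j(A)^{1/2}\ \text{ uniformly in }j,\qquad \tr A^2\lesssim m^4.$$
Then $B$ has an eigenvalue $\|A\|+O(m^{-1/9})$.
\end{lemma}

\begin{proof}
We may assume $\|A\|=1$. Let $n:=\lfloor m^{1/8}\rfloor$, and fix $\delta\in(0,\frac12)$ such that $s_j(A)<\delta$ implies $s_j(B)\le\frac12$. If $s_j(A)\ge\delta$, then $s_j(B)\le s_j(A)(1+O(m^{-1/4}))$. Hence
$$\sum_j\big(s_j(A)^{n-1}+s_j(B)^{n-1}\big)\lesssim \tr A^n+2^{-n}m^4\lesssim\tr A^n.$$
Writing $B^n-A^n=\sum_{i<n}B^i(B-A)A^{n-1-i}$ and using H\"older's inequality for Schatten norms we obtain $|\tr B^n-\tr A^n|\lesssim m^{-1/8}\tr A^n$. Let $r$ be the spectral radius of $B$. Lidskii's theorem and Weyl's inequality yield
$$\tfrac12\le|\tr B^n|\le r^{n-4}\sum_js_j(B)^4\lesssim r^{n-4}m^4.$$
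Thus $r\ge1-O(m^{-1/9})$. The claim follows, since the spectrum of $B$ lies within distance $\|B-A\|$ of $[0,1]$.
\end{proof}

Let $\Gamma_m\subset\R^2$ be the open disc of radius $m$ about the origin. We write $\|\cdot\|_s$ for the norm of $H^s(\R^2)$, and $\tilde H^s$ for the subspace of elements supported in $\overline{\Gamma_m}$. A (matrix) symbol $\mathcal A(\xi)$ has \emph{order} $l$ if $|\partial^\alpha\mathcal A|\le C_\alpha\la\xi\ra^{l-|\alpha|}$, uniformly in $m$. We denote the Fourier multiplier by the same letter and put $\mathcal A[\phi]:=\la\mathcal A\phi,\phi\ra$ and $\dot{\mathcal A}:=\xi\cdot\nabla_\xi\mathcal A$. The unitary dilations
$$T_y\phi(x):=e^{y/m}\phi(e^{y/m}x),\qquad y\in\R,$$
preserve $\tilde H^s$ for $y\ge0$, and $T_{-y}\mathcal AT_y$ has the symbol $\mathcal A(e^{y/m}\xi)$. Finally, $S_\ell$ is the convolution with $\ell^{-2}\psi(\cdot/\ell)$, where $\psi\geq0$ is a fixed smooth radial function with integral $1$, supported in the unit disc.

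The following is an instance of Savar\'e's method of one-sided differences, cf.~\cite{Sa98}.

\begin{lemma}\label{savare}
Let $\mathcal A\gtrsim\la\xi\ra$ be a Hermitian symbol of order $1$. Let $\phi\in\tilde H^{1/2}$ satisfy $\mathcal A\phi=G$ in $\Gamma_m$, where $\|G\|_{1/2}\le1$. Then for $0<y\le1$ the function $\phi^y:=T_yS_y\phi$ is supported in $\overline{\Gamma_m}$, and
$$\|\phi-\phi^y\|_{1/2}\lesssim y^{1/2},\qquad \|\phi^y\|_{3/2}\lesssim y^{-1/2},\qquad \|\phi\|_{3/4}+\|\phi^y\|_{3/4}\lesssim1.$$
\end{lemma}

\begin{proof}
By coercivity $\|\phi\|_{1/2}\lesssim1$. For $|z|\le 1$ the function $\phi_z:=T_y(\phi(\cdot-yz))$ belongs to $\tilde H^{1/2}$, and $\|\phi_z-\phi\|_{-1/2}\lesssim y$ because $x/m$ is bounded on $\Gamma_m$. Therefore
\begin{equation}\label{diff}
\mathcal A[\phi_z-\phi]=\mathcal A[\phi_z]-\mathcal A[\phi]-2\re\la G,\phi_z-\phi\ra\lesssim y.
\end{equation}
Integrating $\phi_z-\phi$ against $\psi(z)$ and against $y^{-1}\nabla\psi(z)$ we obtain the first two estimates. The third one follows from them by interpolation.
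\end{proof}

\section{The framework and the Dirichlet operator}

We write $x=(x',x_3)$ and $\Gamma:=\Gamma_1\times\{0\}$. The following conditions on the vessel are in force from now on.

\begin{assum}\label{ass}\
\begin{enumerate}
\item $\Omega\subset\{x_3<0\}$ is a bounded Lipschitz domain, invariant under rotations about the $x_3$-axis.
\item $\Omega$ contains a cylinder $Z:=\{|x'|<1+\delta,\ -\delta<x_3<0\}$, $\delta>0$.
\item $\Omega\subset\{|x'|<R\}$ for some $R$ with $\mu_*R^2<1$.
\end{enumerate}
\end{assum}

Let $V$ be the space of divergence-free $u\in H^1(\Omega)^3$ that vanish on $\partial\Omega\setminus\Gamma$. We extend them by zero to the lower half-space. The trace of $u$ on $\{x_3=0\}$ is denoted by $U_u=(U'_u,\eta_u)$, where $\eta_u$ is the vertical component. Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$, and set
$$E(u,v):=\frac12\sum_{i,j}\int(\partial_iu_j+\partial_ju_i)\overline{(\partial_iv_j+\partial_jv_i)}\,dx,\qquad E[u]:=E(u,u).$$

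\begin{defi}\label{defi}
Let $W:=\{u\in V:\eta_u\in H^1_0(\Gamma)\}$. A number $\lambda\ne0$ is an \emph{eigenvalue of} {\rm(CP)} if there is $u\in W\setminus\{0\}$ such that
$$\nu E(u,v)-\lambda(u,v)-\frac1\lambda\int_\Gamma\big(\sigma\nabla\eta_u\cdot\nabla\overline{\eta_v}+g\eta_u\overline{\eta_v}\big)dx'=0\qquad\text{for all }v\in W.$$
\end{defi}

A field has \emph{wave number $m$} if its cylindrical components are proportional to $e^{im\theta}$. Different wave numbers are orthogonal for all the above forms. Until the end of Section~6 we only consider fields of wave number $m$. We also \emph{enlarge the vessel by the factor $m$ and divide all volume and surface integrals by $2\pi m$}, the length of the edge. Denote by $V_m$ and $W_m$ the resulting spaces. The eigenvalue problem becomes
\begin{equation}\label{evp}
E(u,v)-\mu(u,v)-\frac\tau\mu\, b(\eta_u,\eta_v)=0\qquad\text{for all }v\in W_m,
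\end{equation}
where
$$\mu:=\frac\lambda{\nu m^2},\quad\tau:=\frac\sigma{\nu^2m},\quad\beta:=\frac g{\sigma m^2},\quad b(\eta,\vartheta):=\la\nabla\eta,\nabla\vartheta\ra+\beta\la\eta,\vartheta\ra.$$
The scalar functions $u_1\pm iu_2$ and $u_3$ have wave numbers $m\pm1$ and $m$, so that
\begin{equation}\label{poinc}
\|\nabla u\|\ge\frac{m-1}{mR}\|u\|,\qquad u\in V_m.
\end{equation}
By Korn's inequality in the half-space, $E[u]$ is thus uniformly equivalent to $\|u\|_{H^1}^2$. Fix $\mu_1$ with $\mu_*<\mu_1<\min\{0.93,R^{-2}\}$. If $U_u=0$, then $E[u]=\|\nabla u\|^2$. Hence, for $\mu\le\mu_1$, the form $E-\mu\|\cdot\|^2$ is uniformly coercive on the fields with zero trace.

\bigskip
We now solve $-\Delta u+\nabla\mathsf p=\mu u$, $\dv u=0$ in the half-space, with boundary value $Ue^{i\xi\cdot x'}$. Here $U=(U_1,U_2,\eta)$, and $\mu<|\xi|^2$ is real. Set
$$k:=|\xi|,\quad\omega:=\sqrt{k^2-\mu},\quad q:=\omega/k,\quad d:=i\xi_1U_1+i\xi_2U_2,\quad w:=\xi_1U_2-\xi_2U_1.$$
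Up to the factor $e^{i\xi\cdot x'}$, the decaying solution has $u_3=\alpha e^{kx_3}+(\eta-\alpha)e^{\omega x_3}$ and $\mathsf p=\mu\alpha k^{-1}e^{kx_3}$, where $\alpha=-(d+\omega\eta)/(k-\omega)$. Its vertical vorticity is proportional to $e^{\omega x_3}$. The case $\mu=0$ is obtained as a limit. Let $h=:\cN(\xi)U$ be the boundary traction, and let $d_h,w_h$ be formed from $h$ as $d,w$ are formed from $U$. One finds
\begin{equation}\label{trac}
h_3=\omega(1+q)\eta-(1-q)d,\qquad d_h=(k+\omega)d-k(k-\omega)\eta,\qquad w_h=\omega w,
\end{equation}
that is,
\begin{equation}\label{form}
\cN U\cdot\overline U=k(q+q^2)|\eta|^2-2(1-q)\re(d\overline\eta)+\frac{(1+q)|d|^2+q|w|^2}k.
\end{equation}
The determinant of the form in $(\eta,d)$ is the polynomial $P(q)$ of \eqref{ray}. Thus $\cN\ge0$ precisely for $\mu\le\mu_*k^2$.

The expression \eqref{form} is the minimum of $E-\mu\|\cdot\|^2$ for the given boundary value. Hence $\cK:=-\partial_\mu\cN$ represents the squared $L^2$-norm of the solution, and by homogeneity
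\begin{equation}\label{euler}
\dot\cN=\cN+2\mu\cK.
\end{equation}

Low frequencies play no role. Indeed, Kapteyn's inequality (\cite[\S~8.7]{Wa44}) implies $|J_n(nz)|\le\exp(-n(1-z^2)^{3/2}/3)$ for $0\le z\le1$. The Fourier transform of a scalar function of wave number $n$ is obtained by pairing it with $J_n(|\xi|r)e^{in\theta}$. Therefore, for $U\in\tilde H^{1/2}$ of wave number $m$ and every $s$,
\begin{equation}\label{kap}
\sup\{|\hat U(\xi)|:|\xi|\le1-m^{-1/2}\}=O(m^{-\infty})\|U\|_{-s}.
\end{equation}
Terms of size $O(m^{-\infty})$ are called \emph{negligible}.

For $0\le\mu\le\mu_1$ we may thus modify $\cN$ and $\cK$ on $|\xi|<0.98$. We use a smooth radial convex combination with the identity matrix, equal to the identity for $|\xi|\le0.97$. Then $\cN$ has order $1$ and $\cK$ has order $-1$. The tangential $2\times2$ block $\cN'$ of $\cN$ satisfies $\cN'\gtrsim\la\xi\ra$. The off-diagonal column $\cN''$ and the difference $\cN_{33}-2\la\xi\ra$ have order $-1$, and $\cN''=0$ if $\mu=0$.

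\begin{lemma}\label{dir}
Let $0\le\mu\le\mu_1$. Every $U\in(\tilde H^{1/2})^3$ of wave number $m$ is the trace of a field $\cD_\mu U\in V_m$, linear in $U$, such that $\|\cD_\mu U\|_{H^1}\lesssim\|U\|_{1/2}$ and, for all $v\in V_m$ and all $s$,
\begin{align*}
E(v,\cD_\mu U)-\mu(v,\cD_\mu U)&=\la\cN U_v,U\ra+O(m^{-\infty})\|v\|_{H^1}\|U\|_{-s},\\
\|\cD_\mu U\|^2&=\cK[U]+O(m^{-\infty})\|U\|^2_{-s}.
\end{align*}
\end{lemma}

\begin{proof}
Split $U$ smoothly into parts with frequencies $|\xi|\ge0.97$ and $|\xi|\le0.98$. Extend the first one by the above solution, and the second one by the solution with $-1$ in place of $\mu$. The second extension is negligible in $H^1$ by \eqref{kap}. By Green's formula the sum satisfies all the claimed estimates, but it does not yet vanish on the wall.

The first extension is given by a kernel that is smooth and rapidly decreasing away from the origin. Hence the sum is negligible in $H^1$ at distance at least $\delta m/2$ from $\Gamma_m\times\{0\}$. We cut it off there so that it vanishes outside $mZ$. We then remove the negligible divergence by Bogovskii's operator on $mZ$, whose norm is polynomial in $m$, and project onto wave number $m$.
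\end{proof}

Let $H$ be the closure of $V_m$ in $L^2$. Define the compact operator $A\ge0$ on $H$ by $Af\in V_m$ and $E(Af,v)=(f,v)$ for $v\in V_m$.

\begin{lemma}\label{ground}
We have $\|A\|^{-1}=\mu_*+O(m^{-1/2})$.
\end{lemma}

\begin{proof}
Let first $\mu=\mu_*(1-m^{-1/2})^2$, so that $\cN\ge0$ for $|\xi|\ge1-m^{-1/2}$. Write $v\in V_m$ as the sum of $\cD_\mu U_v$ and a field with zero trace. By Lemma~\ref{dir} and \eqref{kap}, $E[v]-\mu\|v\|^2\ge-O(m^{-\infty})E[v]$. This is the lower bound.

For the upper bound let $\phi:=\chi((m-r)/\sqrt m)e^{im\theta}$ with $0\ne\chi\in C_c^\infty(1,2)$. Then $\|(\Delta+1)\phi\|_s\lesssim m^{-1/2}\|\phi\|_0$ for every $s$. For $U:=(-\frac{1-a}{1+a}\nabla\phi,\phi)$ we have $\cN[U]=\la n_\mu\phi,\phi\ra$ with a scalar radial symbol $n_\mu$. On $|\xi|=1$ this symbol vanishes at $\mu=\mu_*$ and has negative derivative in $\mu$. Hence $E[\cD_\mu U]<\mu\|\cD_\mu U\|^2$ for $\mu=\mu_*+Cm^{-1/2}$ with $C$ large.
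\end{proof}

\section{Modes of non-negative type}

The potential and the kinetic energy of a solution of \eqref{evp} are in the ratio of $\tau b[\eta_u]$ to $|\mu|^2\|u\|^2$.

\begin{prop}\label{exist}
For large $m$, problem \eqref{evp} has a solution $u\in W_m\setminus\{0\}$, $\mu\in\mathbb C$, with
\begin{equation}\label{type}
\mu=\mu_*+O(m^{-1/9})\qquad\text{and}\qquad\tau b[\eta_u]\le|\mu|^2\|u\|^2.
\end{equation}
\end{prop}

\begin{proof}
Let $Y$ be the part of $\tilde H^1$ of wave number $m$, with inner product $\tau b$. Let $V^0:=\{v\in V_m:\eta_v=0\}$, and define $A_0f\in V^0$ by $E(A_0f,v)=(f,v)$ for $v\in V^0$. For $\vartheta\in\tilde H^{1/2}$ let $M\vartheta\in V_m$ be the field with vertical trace $\vartheta$ that is $E$-orthogonal to $V^0$. By Lemma~\ref{dir}, $\|M\vartheta\|_{H^1}\lesssim\|\vartheta\|_{1/2}$, so $M:Y\to H$ is compact. Let $C$ be the operator on $Y$ associated with the form $E(M\cdot,M\cdot)$.

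The operator matrix of Lemma~\ref{krein} maps $(f,\vartheta)$ to a pair $(u,\zeta)\in W_m\times Y$ with
\begin{equation}\label{inv}
\eta_u=-\vartheta,\qquad E(u,v)+\tau b(\zeta,\eta_v)=(f,v)\quad\text{for all }v\in W_m.
\end{equation}
Let $K:H\to Y$ be a contraction with invariant graph. For $f\in H$ take $\vartheta=Kf$ and set $Bf:=u$. Then $\zeta=Ku$. If $Bf=\mu^{-1}f\neq0$, then $f=\mu u$ and $\eta_u=-\mu Ku$. In this case \eqref{inv} turns into \eqref{evp}, and the inequality in \eqref{type} holds. In view of Lemma~\ref{ground}, it remains to check the hypotheses of Lemma~\ref{trace}.

Comparison with the Neumann Laplacian on $m\Omega$ gives $s_j(A)\lesssim m^2j^{-2/3}$, so $\tr A^2\lesssim m^4$. Taking $v=u$ in \eqref{inv} we get $E[u]\le2\|f\|\|u\|$. Hence $\|Bf\|_{H^1}\lesssim\|f\|$ and $s_j(B)\lesssim s_j(A)^{1/2}$.

To estimate $B-A$, let $f,f'\in H$ be unit vectors, $u:=Bf$ and $z:=Af'$. The functional $\Phi(v):=E(u,v)-(f,v)$ on $V_m$ vanishes on $V^0$, so that
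$$((B-A)f,f')=\Phi(z)=\Phi(M\eta_z).$$
Its definition and \eqref{inv}, respectively, give
$$|\Phi(M\vartheta)|\lesssim\|\vartheta\|_{1/2}\qquad\text{and}\qquad|\Phi(M\vartheta)|\lesssim m^{-1/2}\|\vartheta\|_1.$$
Test the equation for $z$ with $\cD_0(0,0,\vartheta)$. By Lemma~\ref{dir}, $|\la\cN_{33}\eta_z,\vartheta\ra|\lesssim\|\vartheta\|_{-1/2}$, where $\cN$ is taken at $\mu=0$. Thus Lemma~\ref{savare} applies to $\eta_z$. With $y=m^{-1/2}$ it yields
$$|\Phi(M\eta_z)|\lesssim\|\eta_z-\eta_z^y\|_{1/2}+m^{-1/2}\|\eta_z^y\|_1\lesssim m^{-1/4}.\qedhere$$
\end{proof}

\section{The case of a straight edge}

In this section $\mu=\mu_*$, and $\cN_*(\xi):=\cN(\xi,1)$ for $\xi\in\R$. This symbol is analytic for $|\mathrm{Im}\,\xi|<a$ and positive definite for real $\xi\ne0$. We consider tempered distributions $U=(U',\eta)$ on $\R$ such that
\begin{equation}\tag{WH}
\operatorname{supp}U\subset[0,\infty),\qquad\operatorname{supp}h\subset(-\infty,0],\qquad\text{where }h:=\cN_*U.
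\end{equation}
The kernel of $\cN_*$ is smooth and exponentially decreasing away from $0$. Hence $h$ is smooth on $(-\infty,0)$ and decays at $-\infty$ at every exponential rate less than $a$. In particular
$$c(y):=\la h,U(\cdot+y)\ra$$
is a well-defined tempered distribution, $\hat U=\cN_*^{-1}\hat h$ is smooth for $\xi\ne0$, and
\begin{equation}\label{corr}
\cN_*\hat U\cdot\overline{\hat U}=\int c(y)e^{iy\xi}dy\qquad\text{on }\R\setminus\{0\}.
\end{equation}

\begin{prop}\label{half}
Let $U$ satisfy {\rm(WH)}. Then the following hold.
\begin{enumerate}
\item If $c=0$, then $U=0$.
\item If $c(y)=-\max\{y,0\}$, then the limit
$$J(U):=\lim_{|\xi|\to\infty}\xi^2\,\cN_*'\hat U'\cdot\overline{\hat U'}$$
exists, and $J(U)<0.46$.
\end{enumerate}
\end{prop}

\begin{proof}
If $c=0$, then by \eqref{corr} $U$ is a polynomial, and it vanishes on a half-line. This proves (1). In case (2), formula \eqref{corr} reads
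\begin{equation}\label{point}
\cN_*\hat U\cdot\overline{\hat U}=\xi^{-2}.
\end{equation}
We pass to Laplace transforms in the variable $p=i\xi$, keeping the letters $U$ and $h$. The function $h$ is analytic for $\re p<a$. The function $U$ is analytic for $\re p\ge0$, except for a pole at $0$. By \eqref{point} and the Phragm\'en--Lindel\"of principle, $U=O(|p|^{-3/2})$ in the right and $h=O(|p|^{-1/2})$ in the left half-plane, as $|p|\to\infty$. In \eqref{trac} we now have
$$k=\sqrt{1-p^2},\quad\omega=\sqrt{a^2-p^2},\quad d=pU_1+iU_2,\quad w=-ipU_2-U_1.$$
Consequently $d(1)=-w(1)$ and $d_h(-1)=w_h(-1)$.

\smallskip
\emph{Step 1: the tangential equations.} By \eqref{trac}, $(a+p)^{1/2}w=(a-p)^{-1/2}w_h$. This function is entire and bounded, hence equal to a constant $C_1$. Thus
\begin{equation}\label{pm1}
d(1)=-C_1(1+a)^{-1/2},\qquad d_h(-1)=C_1(1+a)^{1/2}.
\end{equation}
Factorize $(1+q)/2=\varpi(p)\varpi(-p)$, where $\varpi$ is analytic and zero-free for $\re p>-a$, positive on the positive axis, and tends to $1$ at infinity. Set
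$$X:=\frac{d_h}{\sqrt2\,(1+p)(1-p)^{1/2}\varpi(-p)},\qquad f:=\sqrt2\,(1+p)^{1/2}\varpi(p)\eta,\qquad\gamma:=\frac{\varpi(1)}{\sqrt{1+a}}.$$
The function $X$ is analytic for $\re p<a$, except for a simple pole at $-1$ with residue $C_1/(2\gamma)$. The second equation in \eqref{trac} becomes
\begin{equation}\label{wh}
X=\frac{\sqrt2\,\varpi(p)d}{(1+p)^{1/2}}-\frac{k(k-\omega)^2}{\mu_*(1+p)}f.
\end{equation}
This continues $X$ to the plane cut along $[a,\infty)$, with $X=O(|p|^{-1})$ at infinity. Moreover $X(1)=-\gamma C_1$ by \eqref{pm1}. On the upper side of the cut, $\mathrm{Im}\,k(k-\omega)^2=(1-t^2)n(t)$ at $p=t$, where
$$n(t):=2\sqrt{t^2-a^2}-\mathbf 1_{t>1}\frac{2t^2-1-a^2}{\sqrt{t^2-1}}.$$
The function $n$ is positive on $(a,1)$, negative on $(1,\infty)$, and $O(t^{-3})$ at infinity. Cauchy's formula gives
$$X(p)=\frac{C_1}{2\gamma(1+p)}-\frac1{\pi\mu_*}\int_a^\infty\frac{(1-t)n(t)f(t)}{t-p}dt.$$
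Let $C_2$ be the limit of $pX(p)$ as $p\to\pm i\infty$. Letting $p\to1$ and $p\to\pm i\infty$ we obtain
\begin{equation}\label{cs}
\Big(\gamma+\frac1{4\gamma}\Big)C_1=-\int_a^\infty\frac{nf}{\pi\mu_*}dt,\qquad C_2=-\int_a^\infty(t-t_0)\frac{nf}{\pi\mu_*}dt,
\end{equation}
where $t_0:=1-(2\gamma^2+\frac12)^{-1}$. The last term in \eqref{wh} is $O(|p|^{-3})$, so \eqref{form} shows that
$$J(U)=|C_1|^2+|C_2|^2.$$

\emph{Step 2: a bound for $f$.} On the imaginary axis $|f|^2=k(1+q)|\eta|^2$. Minimizing \eqref{form} over $d$ and $w$ and using \eqref{point} we get $|f|^2\le\xi^{-2}(1+q)^2/P(q)$. Here $a<q<1$ and $\xi^2=(q^2-a^2)/(1-q^2)$, whence
$$\xi^2\Big(\frac{(1+q)^2}{P(q)}-1\Big)=\frac{q+a}{1+q}\cdot\frac{q^2+q+2}{q^2+(1+a)q+1/a}.$$
Both factors increase with $q$, and at $q=1$ their product is $\kappa^2:=\mu_*/2$. Hence $|f|^2\le(\xi^2+\kappa^2)/\xi^4$. By the maximum principle,
$$f(p)=\frac{p+\kappa}{p^2}\varphi(p),\qquad\text{with }\varphi\text{ analytic and }|\varphi|\le1\text{ for }\re p>0.$$
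The integrals in \eqref{cs} are therefore $\int\varphi\,d\Lambda$ and $\int(t-t_0)\varphi\,d\Lambda$, with the signed measure
$$d\Lambda:=\frac{(t+\kappa)n(t)}{\pi\mu_*t^2}dt\qquad\text{on }(a,\infty).$$

\emph{Step 3: evaluation.} Let $L:=\operatorname{arcosh}(1/a)$. Elementary integration gives
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
j&\int_a^\infty n(t)t^{-j}dt&\int_a^1n(t)t^{-j}dt\\ \hline
0&\mu_*/2-a^2\log(1/a)&\sqrt{\mu_*}-a^2L\\
1&\pi(1-a)^2/2&2(\sqrt{\mu_*}-a\arccos a)\\
2&2\log(1/a)-\mu_*&2(L-\sqrt{\mu_*})
\end{array}$$
and hence
\begin{gather*}
\int d\Lambda=0.6311\ldots,\qquad\int t\,d\Lambda=0.3056\ldots,\\
\int d|\Lambda|=1.0578\ldots,\qquad\int t\,d|\Lambda|=0.7919\ldots
\end{gather*}
The number $\varpi(1)^2$ is the geometric mean of $(1+q)/2$ with respect to $d\xi/(\pi(1+\xi^2))$. The geometric mean of $q$ is $(1+a)/2$, and the arithmetic mean of $q^2$ is $(1+a^2)/2$. Superadditivity of geometric means and Jensen's inequality give
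$$\frac{3+a}4\le\varpi(1)^2\le\frac12\Big(1+\sqrt{\frac{1+a^2}2}\Big).$$
Thus $0.635<\gamma^2<0.671$, so that $(\gamma+\frac1{4\gamma})^2>1.233$ and $0.435<t_0<0.458$.

For $|z|=1$ the function $v:=\re(1-z\varphi)$ is non-negative and harmonic in the right half-plane. Hence $v(t)/t$ is non-increasing for $t>0$. Since $n$ changes sign only at $1$, we have $\int v\,d\Lambda\ge v(1)\int t\,d\Lambda\ge0$. As $z$ is arbitrary,
$$\Big|\int\varphi\,d\Lambda\Big|\le\int d\Lambda<0.632.$$
On $(a,t_0)$ the density of $\Lambda$ is at most $(t_0+\kappa)/(\pi\mu_*a)<1.34$. Therefore
$$|C_2|\le\int|t-t_0|\,d|\Lambda|\le0.792-0.435\cdot1.057+1.34\,(0.458-0.295)^2<0.368.$$
We conclude that $J(U)\le0.632^2/1.233+0.368^2<0.46$.
\end{proof}

\section{The case of the circular edge}

We can now exclude that the eigenvalues found in Section~4 are real.

\begin{prop}\label{noreal}
There is no sequence $m\to\infty$ along which \eqref{evp} has solutions $u\ne0$ that satisfy \eqref{type} with real $\mu$.
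\end{prop}

Assume throughout this section that there is such a sequence. We pass to subsequences without further notice. Write $U=(U',\eta):=U_u$ and $\varepsilon:=\tau/\mu$, so that $\varepsilon$ is comparable to $1/m$. Normalize $u$ by $2\mu\|u\|^2=m$. By \eqref{type} and \eqref{evp} with $v=u$,
\begin{equation}\label{glob}
\varepsilon b[\eta]\le m/2,\qquad\|U\|_{1/2}^2+\varepsilon\|\eta\|_1^2\lesssim m.
\end{equation}

Introduce the Hermitian symbol
$$\cL(\xi):=\cN(\xi)-\varepsilon(|\xi|^2+\beta)\,e_3\otimes e_3.$$
We call the elements of $\tilde H^{1/2}\times\tilde H^{1/2}\times\tilde H^1$ \emph{admissible}. Testing \eqref{evp} with their images under $\cD_\mu$ we obtain
\begin{equation}\label{bdry}
\cL U=h+F,
\end{equation}
where $F$ is negligible in $H^3$ and supported in $\Gamma_{m+1}$, while $h$ annihilates all admissible fields. In particular $h$ vanishes in $\Gamma_m$. Testing with fields of zero trace and using coercivity we see that $u-\cD_\mu U$ is negligible. Hence
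\begin{equation}\label{kin}
2\mu\cK[U]=m+o(1),\qquad\cN[U]=\varepsilon b[\eta]+o(1).
\end{equation}

\begin{lemma}\label{rellich}
The quantity $J_m:=\liminf_{y\downarrow0}y^{-1}\cN'[T_yU'-U']$ satisfies $J_m\ge\frac12-o(1)$.
\end{lemma}

\begin{proof}
For $y>0$ the field $T_yU$ is admissible, so that
$$\cL[T_yU-U]=\cL[T_yU]-\cL[U]-2\re\la F,T_yU-U\ra.$$
Divide by $y$ and let $y\downarrow0$, with $m$ fixed. The right-hand side tends to $m^{-1}\dot\cL[U]$, up to a negligible term. By \eqref{euler}, \eqref{kin} and \eqref{glob},
$$\dot\cL[U]=\varepsilon b[\eta]+m-2\varepsilon\|\nabla\eta\|_0^2+o(1)\ge m/2-o(1).$$
The left-hand side is at most $\cN[T_yU-U]$. This equals $\cN'[T_yU'-U']+o(y)$, because $\cN''$ has order $-1$ and because $\eta\in\tilde H^1$ implies $\|T_y\eta-\eta\|_{1/2}^2=o(y)$.
\end{proof}

We next let $m\to\infty$ near the edge. The \emph{profile} of a field of wave number $m$ consists of its components in the frame $(-e_r,e_\theta,e_3)$, divided by $e^{im\theta}$ and regarded as functions of $x=m-r$. With our normalization of integrals, Sobolev norms on $|r-m|\le C$ are uniformly equivalent to those of the profile.

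Let $\varrho$ be a smooth radial weight equal to $\la r-m\ra^{-1}$ for $r\ge1$, with $|\partial^\alpha\varrho|\lesssim\varrho$ for each $\alpha$, and put $\|U\|_{s,N}:=\|\varrho^NU\|_s$. Powers of $\varrho$ are temperate weights, uniformly in $m$. Thus multipliers of order $l$ lose $l$ derivatives in these norms, and their commutators with the weights lose $l-1$. Set
$$\mathsf M:=1+\|U\|_{-3/4,14}.$$

\begin{lemma}\label{compact}
For every $N$ we have
\begin{gather}
\|U'\|_{1/2,14}+\|\eta\|_{-1/2,14}+\|h\|_{-3,-N}\lesssim\mathsf M,\label{weighted}\\
\|(\Delta+1)U\|_{-4}\lesssim\mathsf M+m^{7/18}.\label{helm}
\end{gather}
A subsequence of the profiles of $U/\mathsf M$ converges in distributions to a solution $U^\infty$ of {\rm(WH)}. If $U^\infty=0$, then $\mathsf M\to1$.
\end{lemma}

\begin{proof}
\emph{Step 1: the weighted estimates.} By \eqref{bdry},
\begin{equation}\label{tang}
\cN'U'=F'-\cN''\eta\qquad\text{in }\Gamma_m.
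\end{equation}
Commute with $\varrho^{14}$ and use the coercivity of $\cN'$. This gives $\|U'\|_{1/2,14}\lesssim\mathsf M+\|U'\|_{-1/2,14}$, and the last term is absorbed by interpolation.

We estimate $\eta$ by duality. Let $\mathcal A:=2\la\xi\ra$ and $\|G\|_{1/2}\le1$, and solve $\mathcal A\phi=G$ in $\Gamma_m$ with $\phi\in\tilde H^{1/2}$. Apply Lemma~\ref{savare} with $y=1/m$. Using \eqref{glob} and the third component of \eqref{bdry} we find
\begin{align*}
\la\varrho^{14}\eta,G\ra=\la\mathcal A\varrho^{14}\eta,\phi^y\ra+O(1)
&=\la\mathcal A\eta,\varrho^{14}\phi^y\ra+O(\mathsf M)\\
&=\varepsilon b(\eta,\varrho^{14}\phi^y)+O(\mathsf M).
\end{align*}
Here the commutator and the terms of order $-1$ have been paired with $\|\phi^y\|_{3/4}\lesssim1$. Finally, $\varepsilon|b(\eta,\varrho^{14}\phi^y)|\lesssim m^{-1}\|\eta\|_{1/2}\|\phi^y\|_{3/2}\lesssim1$.

To bound $h$, use \eqref{bdry} with a temperate weight comparable to $\varrho^{14}$ inside and to $\varrho^{-N}$ outside the disc. Since $U$ is supported inside and $h$ outside, \eqref{weighted} follows.

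\smallskip
\emph{Step 2: the growth of $U$.} For $\mu=\mu_*$ the only zero of $\det\cN$ in $|\xi|\ge0.98$ is a simple zero on $|\xi|=1$. Hence $(1-|\xi|^2)\cN^{-1}$ agrees there with a symbol $Q$ of order $1$. By \eqref{type}, \eqref{bdry} and \eqref{kap},
$$(\Delta+1)U=Qh+m^{-1/9}Q_mU$$
up to a negligible term, where $Q_m$ has order $3$. This gives \eqref{helm}. Interpolating between weights, $\|U\|_{-3/4,11}\lesssim\mathsf Mm^{3/28}$. As $\frac3{28}<\frac19$, we also get $\|(\Delta+1)U\|_{-4,11}\lesssim\mathsf M$.

Fix $\ell\in(0,1]$. The scalar components $f$ of $S_\ell U$ of wave numbers $n\in\{m-1,m,m+1\}$ vanish for $r\ge m+1$ and satisfy
$$\partial_r^2f=(\Delta+1)f-r^{-1}\partial_rf-(1-n^2/r^2)f.$$
On $r\ge m/2$ we have $r^{-1}+\varrho|1-n^2/r^2|\lesssim1/m$. So by \eqref{glob} the $L^2$-norm of $\varrho^{11}\partial_r^2f$ on this set is at most $C_\ell\mathsf M$. Apply Hardy's inequality twice, starting from $r=m+1$, and use \eqref{glob} on $r\le m/2$. Together with \eqref{weighted} we obtain
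\begin{equation}\label{tight}
\|S_\ell U\|_{0,13}\le C_\ell\mathsf M,\qquad\|U-S_\ell U\|_{-3/4,14}\le C\ell^{1/4}\mathsf M.
\end{equation}

\emph{Step 3: the limit.} Choose Cartesian coordinates centred at a point of the edge, with axes $-e_r$ and $e_\theta$. The fields $U/\mathsf M$ are then bounded in $\mathcal S'(\R^2)$, and a subsequence converges to a field $U^\infty(x_1)e^{ix_2}$. Since $\varepsilon\to0$ and $\mu\to\mu_*$, the profiles of $h/\mathsf M$ converge to $\cN_*U^\infty$. Thus (WH) holds.

If $U^\infty=0$, then the profiles of $S_\ell U/\mathsf M$ tend to zero locally uniformly. By the first estimate in \eqref{tight}, $\|S_\ell U\|_{0,14}=o(\mathsf M)$ for each $\ell$. By the second one, $\mathsf M-1=o(\mathsf M)$.
\end{proof}

\begin{lemma}\label{limit}
The numbers $\mathsf M$ are bounded. A subsequence of the profiles of $U$ converges to a solution $U^\infty$ of {\rm(WH)} with $c(y)=-\max\{y,0\}$.
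\end{lemma}

\begin{proof}
Set $c_m(y):=\la h,T_{-y}U\ra$, and let $c$ belong to the limit found in Lemma~\ref{compact}. Then $c_m/\mathsf M^2\to c$ in distributions. Indeed, integrating $T_{-y}U$ against a test function of $y$ yields a field that is $O(\mathsf M)$ in every norm $\|\cdot\|_{s,14}$ on $r\ge m/2$, while $h$ decays rapidly by \eqref{weighted}.

We have $c_m(y)=0$ for $y\le0$. Let now either $S=I$ and $y>0$, or $S=S_\ell$ and $y>2\ell$. In both cases $ST_yU$ is admissible for large $m$, so $\la T_yU,S\cL U\ra$ is negligible. Moving $T_{-y}$ to the other side and expanding the symbol $(S\cL)(e^{-y/m}\xi)$ in $y/m$, we obtain from \eqref{glob} that
\begin{equation}\label{cm}
\la Sh,T_{-y}U\ra=-\frac ym\big\la T_yU,(\dot S\cL+S\dot\cL)U\big\ra+o(1),
\end{equation}
uniformly for bounded $y$.

Taking $S=I$ we get $|c_m(y)|\lesssim|y|+o(1)$. If $\mathsf M\to\infty$, then $c=0$, and $U^\infty=0$ by Proposition~\ref{half}.(1). This contradicts Lemma~\ref{compact}. Hence $\mathsf M$ is bounded, and from now on $U^\infty$ and $c$ denote the limits of $U$ and $c_m$ themselves. We know that $c$ is a locally bounded function that vanishes for $y<0$.

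Now take $S=S_\ell$, and let $s_\ell$ be the value of its symbol on $|\xi|=1$. By \eqref{helm}, $\|\nabla SU\|_0^2=\|SU\|_0^2+o(m)$. The angular derivative alone contributes at least $(\frac{m-1}{m+1})^2\|SU\|_0^2$, so $\|\partial_rSU\|_0=o(\sqrt m)$. Since the commutator of $S$ and $T_y$ is $O(1/m)$, it follows that $ST_yU-SU=o(\sqrt m)$ in $L^2$, and by interpolation in every $H^s$. Moreover, \eqref{helm} and \eqref{glob} give $\|SU-s_\ell U\|_{-1/2}=o(\sqrt m)$, and \eqref{weighted} gives $\|\cL U\|_{-3}\lesssim1$.

By \eqref{euler}, on $|\xi|\ge 0.98$ the difference $\dot\cL-\cL-2\mu\cK$ is $\varepsilon$ times a symbol of order $2$. Therefore, by \eqref{kin},
$$\big\la T_yU,(\dot S\cL+S\dot\cL)U\big\ra=2\mu\la SU,\cK U\ra+o(m)=s_\ell m+o(m).$$
Passing to the limit in \eqref{cm}, we see that the multiplier $S_\ell(\xi,1)$ maps $c$ to a function that equals $-s_\ell y$ for $y>2\ell$. Letting $\ell\to0$ yields the claim.
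\end{proof}

\begin{proof}[Proof of Proposition~\ref{noreal}]
By Lemma~\ref{limit} and Proposition~\ref{half}, $J(U^\infty)<0.46$. In view of Lemma~\ref{rellich} it suffices to show that $J_m\to J(U^\infty)$.

Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$, and put $\phi:=\chi(m-r)U'$. By \eqref{tang} and interior regularity, $U'-\phi\in H^1$. So we may replace $U'$ by $\phi$ in the definition of $J_m$. In $\Gamma_m$ we have
$$\cN'\phi=G:=[\cN',\chi]U'+\chi(F'-\cN''\eta),$$
and $\|G\|_{1/2}\lesssim1$ by \eqref{weighted}. The identity in \eqref{diff}, with $z=0$, gives
$$J_m=m^{-1}\dot\cN'[\phi]-2\re\big\la G,m^{-1}(1+r\partial_r)\phi\big\ra.$$
By Lemma~\ref{savare}, $\|\phi\|_{3/4}\lesssim1$. Hence the profiles of $\phi$ converge to $\phi^\infty:=\chi\,(U^\infty)'$ strongly in $H^{1/2}(\R)$. Those of $G$ converge weakly in $H^{1/2}_{\rm loc}$ to some $G^\infty$, and $\cN_*'\phi^\infty=G^\infty$ on $(0,\infty)$. Using the same identity for translations on the half-line we obtain
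\begin{align*}
\lim_{m\to\infty}J_m=2\re\la G^\infty,\partial_x\phi^\infty\ra
&=\lim_{y\downarrow0}\frac1y\,\cN_*'[\phi^\infty(\cdot-y)-\phi^\infty]\\
&=\lim_{y\downarrow0}\frac1{2\pi y}\int|e^{iy\xi}-1|^2\,\cN_*'\hat\phi^\infty\cdot\overline{\hat\phi^\infty}\,d\xi.
\end{align*}
The high-frequency part of $U^\infty$ is obtained from $\cN_*U^\infty$ by a multiplier of order $-1$, so it is smooth and rapidly decreasing away from $0$. Consequently the Fourier transforms of $\phi^\infty$ and $(U^\infty)'$ differ by a rapidly decreasing function as $|\xi|\to\infty$. Since $\int|e^{iy\xi}-1|^2\xi^{-2}d\xi=2\pi y$, the last limit is $J(U^\infty)$.
\end{proof}

\section{Oscillating modes}

We return to the original variables.

\begin{theo}\label{main}
Let $\Omega$ satisfy the Assumptions~\ref{ass}, and let $\nu>0$, $\sigma>0$ and $g\ge0$ be arbitrary. Then for every sufficiently large integer $m$ problem {\rm(CP)} has an eigenfunction of wave number $m$ whose eigenvalue satisfies
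$$\lambda_m\notin\R\qquad\text{and}\qquad\lambda_m=\nu m^2\big(\mu_*+O(m^{-1/9})\big).$$
In particular, {\rm(CP)} has infinitely many non-real eigenvalues.
\end{theo}

\begin{proof}
Let $\lambda_m:=\nu m^2\mu$, with $\mu$ given by Proposition~\ref{exist}. Since different wave numbers are orthogonal, $\lambda_m$ is an eigenvalue in the sense of Definition~\ref{defi}. By Proposition~\ref{noreal} it is real for at most finitely many $m$.
\end{proof}

As $1.04^2\mu_*<1$, the simplest example is the following.

\begin{cor}
Let the liquid fill a circular cylinder of radius $1.04$ and arbitrary depth, whose lid has a concentric opening of radius $1$. Then infinitely many normal modes oscillate, however large the viscosity and however small the surface tension $\sigma>0$.
\end{cor}

\begin{rems}
1. For $\sigma=0$ the same vessels have only finitely many non-real eigenvalues, by the theorem of S.G. Krein recalled in Section~1. In the proof of Lemma~\ref{rellich}, surface tension enters through the condition $\eta\in\tilde H^1$, which removes the vertical component from the edge term.

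2. Our argument uses that the free surface is pinned at the edge of a lip lying in the same plane. It makes no statement about other contact angles or about free surfaces that do not meet the wall, and it gives no lower bound for $|\mathrm{Im}\,\lambda_m|$.
\end{rems}

\end{document}
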